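# A two-moment proof of the limit law for homotopy types of random geometric complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auffinger, Lerario and Lundberg proved that, in the thermodynamic regime, the homotopy types of the components of a random geometric complex on a compact Riemannian manifold have a universal limit distribution, whose support consists of all Euclidean types. We give a short elementary proof. We count components with a fixed number of vertices, compute one expectation and bound one variance. The proof also gives a formula for the limit.

## 1. The theorem

Let $M$ be a compact Riemannian manifold without boundary, of dimension $d\ge1$ and volume $1$. Fix $\alpha>0$. Let $X_1,\dots,X_n$ be independent uniform points of $M$, and put
$$r=\alpha n^{-1/d},\qquad \mathcal U_n=\bigcup_{i=1}^n\hat B(X_i,r).$$
We write $\hat B$ for open geodesic balls, $B$ for open balls in $\mathbb R^d$, and $|A|$ for the Lebesgue measure of a set $A$.

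The *nerve* of sets $A_1,\dots,A_k$ is the simplicial complex whose faces are the nonempty $I\subset\{1,\dots,k\}$ with $\bigcap_{i\in I}A_i\neq\emptyset$. For $x\in(\mathbb R^d)^k$, the Čech complex $C_t(x)$ is the nerve of the balls $B(x_i,t)$.

Throughout, $\gamma$ ranges over the countably many homotopy types of finite connected simplicial complexes, and $C\in\gamma$ means that $C$ has type $\gamma$. Let $\mathcal G$ be the set of types of the connected complexes $C_t(x)$. Using closed balls or unequal radii gives the same set (§3.3).

Let $N_\gamma$ be the number of components of $\mathcal U_n$ of type $\gamma$, and let
$$\hat\mu_n=\frac{\sum_\gamma N_\gamma\,\delta_\gamma}{\sum_\gamma N_\gamma}.$$
Put $V(x)=\bigl|\bigcup_iB(x_i,2\alpha)\bigr|$. With $x_1=0$, define
$$c_{k,\gamma}=\frac1{k!}\int_{(\mathbb R^d)^{k-1}}\mathbf 1\{C_\alpha(x)\in\gamma\}\,e^{-V(x)}\,dx_2\cdots dx_k. \tag{1}$$
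For $k=1$ the integral means evaluation at $x=(0)$. Set $c_\gamma=\sum_{k\ge1}c_{k,\gamma}$ and $c=\sum_\gamma c_\gamma$. These constants depend only on $d$ and $\alpha$.

**Theorem.** *We have $0<c\le1$, and the probability measure $\mu=\sum_\gamma(c_\gamma/c)\,\delta_\gamma$ has support exactly $\mathcal G$. As $n\to\infty$,*
$$\mathbb E\sum_\gamma\Bigl|\frac{N_\gamma}n-c_\gamma\Bigr|\to0
\qquad\text{and}\qquad
\mathbb E\,d_{\rm TV}(\hat\mu_n,\mu)\to0 .$$
*In particular, $\hat\mu_n$ converges in probability, in total variation, to a deterministic measure that does not depend on $M$.*

This contains the main theorem of Auffinger, Lerario and Lundberg [1, Theorem 1.1], including the identification of the support. It also contains their $L^1$ law for the counts [1, Theorem 5.1].

### Previous work

The proof in [1] adapts the method of Nazarov–Sodin [9] and Sarnak–Wigman [13] for nodal sets. It first treats a Poisson process in $\mathbb R^d$, then transfers the result to small balls of $M$, and finally globalizes. Lerario and Mulas [7] use the same method to refine homotopy types to isotopy types, which we do not consider here. I know of no other written proof of the theorem.

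Counting components by their number of vertices is classical for Euclidean random geometric graphs, as are integrals of the form (1). I take this idea from Penrose [10, Chapter 3 and Theorem 13.25]. Penrose and Yukich proved general laws of large numbers by stabilization and Poisson coupling [11]. They extended these to submanifolds with the ambient distance, explicitly leaving geodesic distance aside [12]. Goel, Trinh and Tsunoda [4] proved strong laws for Betti numbers on manifolds. The comparison of radii in Step 2 below also appears in their treatment of simplex counts. None of these results is used here.

### What is new

The contribution is a direct proof that needs no limiting point process. It uses no coupling, Poissonization, stabilization theorem or concentration inequality. The parts of [1] are replaced as follows.

| Task | In [1] | Here |
|---|---|---|
| Stability of types and support | Transversality, semialgebraic geometry | Dilation (Step 1) |
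| Existence of the limit | Ergodic theorem, integral-geometric sandwich | Formula (1) |
| Passage to $M$ | Skorokhod coupling, a second sandwich, Egorov's theorem | Bounded convergence (Step 2) and $1-v-v'\le(1-v)(1-v')$ (Step 3) |
| No escape of mass | A tightness lemma using the sandwich | At most $n/K$ components have more than $K$ vertices (Step 4) |

The whole proof is in §2. Formula (1) is not in [1], nor is the almost sure convergence that we add in §3.

## 2. Proof

We use two textbook facts from geometry and topology.

**Nerves.** If all nonempty intersections of a finite family of open subsets of a manifold are contractible, then their union is homotopy equivalent to their nerve [5, Corollary 4G.3]. By Whitehead's theorem [3, Theorem 5.14], all sufficiently small balls in $M$ are strongly convex, so their nonempty intersections are contractible.

For $y\in M^k$, let $\hat C(y)$ be the nerve of the balls $\hat B(y_i,r)$. For large $n$ we may therefore count the components of $\hat C(X_1,\dots,X_n)$ in place of those of $\mathcal U_n$.

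**Normal coordinates.** Fix $p\in M$ and a ball $D=B(0,\ell)$, and identify $T_pM$ isometrically with $\mathbb R^d$. For large $n$, the map
$$\varphi_n:D\to\hat B(p,\ell n^{-1/d}),\qquad\varphi_n(u)=\exp_p(n^{-1/d}u),$$
is a diffeomorphism. In normal coordinates the metric tensor is continuous and equals the identity at the origin. Hence the volume of $M$ pulls back to $n^{-1}J_n(u)\,du$ with $J_n\to1$ uniformly on $D$, and
$$\varepsilon_n:=\sup_{u,u'\in D}\Bigl|\,n^{1/d}\operatorname{dist}(\varphi_n(u),\varphi_n(u'))-|u-u'|\,\Bigr|\to0. \tag{2}$$
We will not need uniformity in $p$.

### Step 1. Regular configurations and the support

For $x=(0,x_2,\dots,x_k)$ and nonempty $I\subset\{1,\dots,k\}$, let
$$\rho_I(x)=\min_{u\in\mathbb R^d}\max_{i\in I}|u-x_i|.$$
Then $I$ is a face of $C_t(x)$ if and only if $\rho_I(x)<t$. The function $\rho_I$ is continuous, and $\rho_I(sx)=s\rho_I(x)$ for $s>0$.

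Call $x$ *regular* if no $\rho_I(x)$ equals $\alpha$. For regular $x$, continuity gives
$$C_t(x')=C_\alpha(x)\quad\text{for all $(x',t)$ near $(x,\alpha)$.} \tag{3}$$
Each ray $\{sx:s>0\}$ contains only finitely many irregular points. By polar coordinates, almost every $x$ is regular.

If $\gamma\notin\mathcal G$, then clearly $c_\gamma=0$. If $\gamma\in\mathcal G$, scale and translate to obtain $x$ with $x_1=0$ and $C_\alpha(x)\in\gamma$. For $s>1$ close to $1$, the configuration $sx$ is regular and has the same complex as $x$. By (3), the integrand in (1) is positive near $sx$. Thus $c_\gamma>0$ exactly when $\gamma\in\mathcal G$. In particular, $c>0$.

### Step 2. The mean

Fix $k$ and $\gamma$. Let $Z=N_{k,\gamma}$ be the number of components with $k$ vertices and type $\gamma$. We show that $\mathbb EZ/n\to c_{k,\gamma}$.

For $y\in M^k$, put
$$h(y)=\mathbf 1\{\hat C(y)\in\gamma\},\qquad W(y)=\bigcup_i\hat B(y_i,2r),\qquad v(y)=\operatorname{vol}W(y).$$
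A set of $k$ sample points at positions $y$ forms a component of type $\gamma$ exactly when $h(y)=1$ and the other $n-k$ points avoid $W(y)$. Therefore
$$\mathbb EZ=\binom nk\int_{M^k}h(y)\,(1-v(y))^{n-k}\,dy. \tag{4}$$
Equivalently, $k\,\mathbb EZ/n=\int_MF_n(p)\,dp$, where, with $y_1=p$,
$$F_n(p)=\binom{n-1}{k-1}\int_{M^{k-1}}h(y)\,(1-v(y))^{n-k}\,dy_2\cdots dy_k .$$
This is the probability, given $X_1=p$, that the component of $X_1$ is counted by $Z$. So $0\le F_n\le1$. By bounded convergence, it suffices to prove $F_n(p)\to kc_{k,\gamma}$ for each fixed $p$.

Use $\varphi_n$ with $\ell=2k\alpha$. If $h(y)=1$, then $\hat C(y)$ is connected, so $y_i=\varphi_n(x_i)$ with $x_1=0$ and $|x_i|\le2(k-1)\alpha$. Changing variables gives
$$F_n(p)=\frac{\binom{n-1}{k-1}}{n^{k-1}}\int_{|x_i|\le2(k-1)\alpha}h(y)\,(1-v(y))^{n-k}\prod_{i=2}^kJ_n(x_i)\,dx_2\cdots dx_k. \tag{5}$$

Fix $x$ in this domain. For $t\le2\alpha$, the ball $\hat B(y_i,tn^{-1/d})$ lies in $\varphi_n(D)$, and (2) gives
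$$B(x_i,t-\varepsilon_n)\subset\varphi_n^{-1}\bigl(\hat B(y_i,tn^{-1/d})\bigr)\subset B(x_i,t+\varepsilon_n).$$
We use this twice.

- With $t=\alpha$, it gives $C_{\alpha-\varepsilon_n}(x)\subset\hat C(y)\subset C_{\alpha+\varepsilon_n}(x)$. If $x$ is regular, (3) shows that $h(y)=\mathbf 1\{C_\alpha(x)\in\gamma\}$ for large $n$.
- With $t=2\alpha$, and since $J_n\to1$ uniformly, it gives $nv(y)\to V(x)$. Hence $(1-v(y))^{n-k}\to e^{-V(x)}$.

The integrand in (5) is therefore uniformly bounded and converges almost everywhere to the integrand in (1). The latter vanishes outside the bounded domain of (5), again by connectedness. The prefactor tends to $1/(k-1)!$. Bounded convergence gives $F_n(p)\to kc_{k,\gamma}$, as required.

### Step 3. The variance

Let $b=\sup_{p\in M}\operatorname{vol}\hat B(p,4r)$. Since $M$ is compact, $b\to0$. Take $n$ so large that $n\ge2k$ and $kb<1$.

The number $Z^2$ counts ordered pairs of components counted by $Z$. Call such a pair *near* if the first has a vertex $X_i$ and the second a vertex $X_j$ with $\operatorname{dist}(X_i,X_j)<4r$, where $i=j$ is allowed. The indices $(i,j)$ determine the pair of components. So the expected number of near pairs is at most $n+n^2b$.

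Any other pair has disjoint vertex sets, at positions $y,y'$ with $W(y)\cap W(y')=\emptyset$. Write $v=v(y)$ and $v'=v(y')$. The remaining $n-2k$ points avoid both sets with probability
$$(1-v-v')^{n-2k}\le(1-kb)^{-2k}(1-v)^{n-k}(1-v')^{n-k},$$
because $0\le1-v-v'\le(1-v)(1-v')$ and $v,v'\le kb$.

Multiply the right side by $h(y)h(y')$, integrate over all $y,y'$, and sum over the at most $\binom nk^2$ pairs of index sets. By (4),
$$\mathbb EZ^2\le n+n^2b+(1-kb)^{-2k}(\mathbb EZ)^2 .$$
Since $Z\le n$, this yields
$$\operatorname{Var}(Z/n)\le\frac1n+b+(1-kb)^{-2k}-1\to0.$$
Together with Step 2, we have proved
$$\mathbb E\,\bigl|N_{k,\gamma}/n-c_{k,\gamma}\bigr|\to0\quad\text{for all }k,\gamma. \tag{6}$$

### Step 4. Summation

Each vertex lies in exactly one component, so $\sum_{k,\gamma}kN_{k,\gamma}/n=1$. By Step 2 and Fatou's lemma, $\sum_{k,\gamma}kc_{k,\gamma}\le1$. Hence $c\le1$, and for every $K\ge1$,
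$$\Delta_n:=\sum_\gamma\Bigl|\frac{N_\gamma}n-c_\gamma\Bigr|\le\sum_{k\le K}\sum_\gamma\Bigl|\frac{N_{k,\gamma}}n-c_{k,\gamma}\Bigr|+\frac2K .$$
There are only finitely many simplicial complexes on at most $K$ vertices, so the double sum runs over a fixed finite set. By (6), $\limsup_n\mathbb E\Delta_n\le2/K$. As $K$ is arbitrary, $\mathbb E\Delta_n\to0$.

Finally, let $N=\sum_\gamma N_\gamma$. Inserting $N_\gamma/(cn)$ and using the triangle inequality gives
$$2\,d_{\rm TV}(\hat\mu_n,\mu)=\sum_\gamma\Bigl|\frac{N_\gamma}N-\frac{c_\gamma}c\Bigr|\le\frac{|c-N/n|}c+\frac{\Delta_n}c\le\frac{2\Delta_n}c. \tag{7}$$
This proves the theorem. ∎

## 3. Complements

Nothing in this section is used in §2.

### 3.1 Almost sure convergence

One standard concentration inequality upgrades the mode of convergence, as it does for Euclidean graphs in [10].

**Proposition 1.** *For every $\varepsilon>0$ and all sufficiently large $n$,*
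$$\mathbb P\bigl(d_{\rm TV}(\hat\mu_n,\mu)>\varepsilon\bigr)\le\exp\Bigl(-\frac{c^2\varepsilon^2n}{8\cdot16^d}\Bigr).$$
*Hence $\hat\mu_n\to\mu$ almost surely, however the samples for different $n$ are coupled.*

*Proof.* As $t\to0$, we have $\operatorname{vol}\hat B(p,t)\sim|B(0,t)|$ uniformly in $p$. So for large $n$, a ball of radius $3r$ contains at most $3^d$ disjoint balls of radius $r$. A new ball of radius $r$ therefore meets at most $3^d$ existing components. Adding it changes the vector $(N_\gamma)_\gamma$ by at most $3^d+1\le4^d$ in $\ell^1$. Thus moving one sample point changes $\Delta_n$ by at most $a=2\cdot4^d/n$.

McDiarmid's inequality [8] states that if a function $f$ of $n$ independent variables changes by at most $a$ when any one variable is changed, then $\mathbb P(f-\mathbb Ef\ge t)\le e^{-2t^2/(na^2)}$. Once $\mathbb E\Delta_n\le c\varepsilon/2$, apply it with $f=\Delta_n$ and $t=c\varepsilon/2$, and use (7). The last assertion follows from the Borel–Cantelli lemma. ∎

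### 3.2 The Poisson model

The same argument proves the Euclidean companion theorem [1, Theorem 1.3]. Let $P$ be a Poisson process of intensity $1$ in $\mathbb R^d$, and write $B_R=B(0,R)$. Let $\mu_R$ be the empirical distribution of the types of those components of $\bigcup_{p\in P}B(p,\alpha)$ that lie in $B_R$. Define it arbitrarily if there are none.

**Proposition 2.** *As $R\to\infty$, $d_{\rm TV}(\mu_R,\mu)\to0$ in probability.*

*Proof.* The Mecke formula [6, Theorem 4.4] states that, for measurable $f\ge0$, the sum of $f(x,P)$ over ordered $m$-tuples $x$ of distinct points of $P$ has expectation $\int\mathbb Ef(x,P\cup\{x_1,\dots,x_m\})\,dx$.

Let $Z$ count the components in $B_R$ with $k$ vertices and type $\gamma$. Taking $m=k$ gives
$$\mathbb EZ=\frac1{k!}\int_{(\mathbb R^d)^k}\mathbf 1\Bigl\{C_\alpha(x)\in\gamma,\ \bigcup_iB(x_i,\alpha)\subset B_R\Bigr\}e^{-V(x)}\,dx .$$
By connectedness and translation invariance,
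$$|B_{R-2k\alpha}|\,c_{k,\gamma}\le\mathbb EZ\le|B_R|\,c_{k,\gamma}.$$

Split pairs of components as in Step 3, with $\alpha$ in place of $r$. The expected number of near pairs is at most $|B_R|(1+|B_{4\alpha}|)$. For the other pairs, the avoidance probability is $e^{-V(x)}e^{-V(x')}$, so the formula with $m=2k$ bounds their expected number by $(\mathbb EZ)^2$. Hence $\operatorname{Var}Z=O(|B_R|)$, and $Z/|B_R|\to c_{k,\gamma}$ in $L^1$.

The expected number of components in $B_R$ with more than $K$ vertices is at most $|B_R|/K$. Step 4, with $|B_R|$ in place of $n$, gives $\mathbb E\Delta_R\to0$. On the event $\Delta_R<c$ there is at least one component, and (7) applies. ∎

### 3.3 Closed balls and unequal radii

A finite family of closed Euclidean balls has the same nerve as slightly larger open balls. A finite family of open balls has the same nerve as slightly smaller closed balls. So both conventions give the same $\mathcal G$. The proof in §2 also works with closed balls throughout: faces are given by $\rho_I\le t$, one takes $s<1$ in Step 1, "near" means distance at most $4r$, and one uses the closed-cover form of the nerve theorem [2].

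The proofs in [1] use balls of a common radius, as we did. The definition of $\mathcal G$ there could also be read as allowing unequal radii. The following fact, for which I claim no novelty, shows that the two readings agree.

**Proposition 3.** *The nerve of any nonempty compact convex sets $Q_1,\dots,Q_m\subset\mathbb R^d$ is homotopy equivalent to some $C_\delta(x)$.*

*Proof.* By compactness, choose $\delta>0$ so that the open $\delta$-neighbourhoods of the $Q_i$ have the same nerve as the $Q_i$. Let $L$ exceed $\delta$ and all the diameters, and put $\eta=\delta-\sqrt{\delta^2-\delta^4/L^2}$. Choose finite sets $S_i\subset Q_i$ such that every point of $Q_i$ is at distance less than $\eta$ from $S_i$. The sets $U_i=\bigcup_{a\in S_i}B(a,\delta)$ contain the $Q_i$ and have the same nerve.

We claim that $U_i$ is star-shaped about every $w\in Q_i$. Otherwise, some segment from a point of $U_i$ to $w$ has a first point $z\notin U_i$. At $z$ it leaves a ball $B(a,\delta)$ with $a\in S_i$, so $|z-a|=\delta$ and $\langle z-a,w-z\rangle\ge0$. Thus $\langle z-a,w-a\rangle\ge\delta^2$. The point $q=a+(\delta/L)^2(w-a)$ lies in $Q_i$ and satisfies
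$$|z-q|^2\le\delta^2-\delta^4/L^2=(\delta-\eta)^2 .$$
So $z$ is at distance less than $\delta$ from $S_i$, a contradiction.

Every nonempty intersection of the $U_i$ is therefore star-shaped about a common point of the corresponding $Q_i$. By the nerve theorem, $\bigcup_iU_i$ is homotopy equivalent both to the nerve of the $Q_i$ and to $C_\delta(x)$, where $x$ lists the points of $\bigcup_iS_i$. ∎
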